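\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\M}{{\operatorname{Mat}}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ncrk}{\operatorname{ncrk}}
\newcommand{\brk}{\operatorname{brk}}
\newcommand{\grk}{\operatorname{grk}}
\newcommand{\srk}{\operatorname{srk}}
\newcommand{\sub}{\operatorname{sub}}
\newcommand{\bsub}{\operatorname{bsub}}
\newcommand{\PSL}{\operatorname{PSL}}

\title{On zero blocks and explicit tensors of small subrank}
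\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct explicit tensors in $\C^n\otimes\C^n\otimes\C^n$ that do not vanish on any product of three subspaces of dimension larger than $n^{1-\delta}$, where $\delta>0$ is an absolute constant. Their commutative rank, non-commutative rank, slice rank and geometric rank are all equal to $n$, while their border subrank is at most $n^{1-\delta}$. A polynomial gap of this kind was known for general tensors by counting dimensions. We also obtain explicit smooth cubic hypersurfaces that contain no linear space of dimension larger than $n^{1-\delta}$. The construction works for tensors of every order $d\geq 3$, and combines Ramanujan graphs with non-malleable extractors.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Linear subspaces of matrices and zero blocks}
We work over $\C$ and fix an integer $d\geq 3$. Implied constants depend only on $d$. A tensor $T\in(\C^n)^{\otimes d}$ will be viewed both as an array of numbers and as a $d$-linear form on $\C^n$.

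\begin{definition}
A \emph{zero block} of size $s$ for $T$ is a tuple of subspaces $U_1,\dots,U_d\subseteq\C^n$, each of dimension at least $s$, such that $T$ vanishes on $U_1\times\dots\times U_d$. We write $z(T)$ for the largest size of a zero block.
\end{definition}

Zero blocks control the ranks of linear subspaces of matrices. Let $\mathcal X$ be such a subspace, and let $X\in\mathcal X$ have the maximal rank $\rk(\mathcal X)$. By a lemma of Flanders (see \cite{Flanders}), every member of $\mathcal X$ vanishes on the product of the left kernel and the right kernel of $X$. Fortin and Reutenauer deduced in \cite{FR} that the non-commutative rank satisfies $\ncrk(\mathcal X)\leq 2\rk(\mathcal X)$, and Derksen and Makam showed in \cite{DM} that the constant $2$ is optimal. For tensors, the lemma of Flanders says the following.

\begin{lemma}[\cite{Flanders}]\label{flanders}
Let $d=3$ and let $U_1,U_2,U_3\subseteq\C^n$ be subspaces with $\dim U_1>z(T)$. Then the space $\mathcal X$ of bilinear forms $T(u,\cdot,\cdot)|_{U_2\times U_3}$, $u\in U_1$, satisfies
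$$
\rk(\mathcal X)\geq\min(\dim U_2,\dim U_3)-z(T).
$$
\end{lemma}

So a tensor with small $z(T)$ plays the role of a matrix all of whose large submatrices have nearly full rank, except that we allow arbitrary subspaces. The familiar tensors are very far from this.

\begin{example}\label{unit}
The unit tensor $I_n=\sum_{i=1}^n e_i\otimes\dots\otimes e_i$ vanishes when its first two arguments have disjoint supports. Hence $z(I_n)\geq\lfloor n/2\rfloor$. In the same way, the multiplication tensor of $2r\times 2r$ matrices has a zero block of size $n/2$, where $n=4r^2$.
\end{example}

\begin{example}
A zero block of size $s$ imposes $s^d$ linear conditions, and the subspaces depend on $ds(n-s)$ parameters. Hence a general tensor has $z(T)\leq (dn)^{1/(d-1)}$.
\end{example}

A sequence of integer tensors $T_n\in(\C^n)^{\otimes d}$ is called \emph{explicit} if a deterministic algorithm lists all entries of $T_n$ in time polynomial in $n$. We know of no earlier explicit sequence in $\C^n\otimes\C^n\otimes\C^n$ for which $z(T_n)=o(n)$ has been proved. Let $m$ be the smallest prime that does not divide $d$. In particular, $m=2$ when $d=3$.

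\begin{theorem}\label{main}
There is a constant $\delta=\delta(d)>0$ and an explicit sequence of tensors $T_n\in(\C^n)^{\otimes d}$ with entries in $\{0,1,m,-m\}$, such that for all sufficiently large $n$ we have
$$
z(T_n)\leq n^{1-\delta}.
$$
\end{theorem}

In the rest of the introduction, $T_n$ and $\delta$ are the tensors and the constant that we construct in Section~\ref{sec:construction}, and $n$ is sufficiently large.

\subsection{Ratio of geometric rank to subrank}
Tensor rank counts the scalar multiplications needed to compute a tensor. The subrank, introduced by Strassen in \cite{Strassen}, counts the independent scalar multiplications that the tensor can perform.

\begin{definition}
The \emph{subrank} $\sub(T)$ is the largest $s$ for which there are linear maps $L_j:\C^s\to\C^n$ with $T\circ(L_1,\dots,L_d)=I_s$. The \emph{border subrank} $\bsub(T)$ is the largest $s$ for which $I_s$ is a limit of tensors of the form $T\circ(L_1,\dots,L_d)$.
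\end{definition}

Upper bounds for the subrank usually come from other notions of rank. The \emph{slice rank} $\srk(T)$ is the smallest sum of codimensions of subspaces $U_1,\dots,U_d$ on whose product $T$ vanishes. Tao showed in \cite{Tao} that $\srk(I_s)=s$. The \emph{geometric rank} $\grk(T)$ is the codimension of the variety
$$
\{(u_1,\dots,u_{d-1})\mid T(u_1,\dots,u_{d-1},\cdot)=0\}\subseteq(\C^n)^{d-1}.
$$
Kopparty, Moshkovitz and Zuiddam proved in \cite{KMZ} that
$$
\sub(T)\leq\bsub(T)\leq\grk(T)\leq\srk(T)\leq n.
$$
For $d=3$, the slice rank is in turn at most the non-commutative rank of each of the three spaces of slices. For a general tensor, all of these upper bounds are far from the truth.

\begin{theorem}[\cite{DMZ,BCDR}]
A general tensor in $(\C^n)^{\otimes d}$ has geometric rank $n$, while its subrank and its border subrank are $\Theta(n^{1/(d-1)})$.
\end{theorem}

The statement on subrank is due to Derksen, Makam and Zuiddam, and the one on border subrank to Biaggi, Chang, Draisma and Rupniewski. Both upper bounds are dimension counts, and do not lead to explicit tensors. Border subranks of a number of specific tensors are studied in \cite{CGZ}. As far as we know, no explicit sequence of tensors of order three was known to have geometric rank $\Omega(n)$ and subrank $o(n)$. We obtain a polynomial gap.

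\begin{theorem}\label{gap}
We have
$$
\grk(T_n)=n\qquad\text{and}\qquad\bsub(T_n)\leq n^{1-\delta}.
$$
For $d=3$, each of the three spaces of slices of $T_n$ contains an invertible matrix.
\end{theorem}

It was observed in \cite{DMZ} that general tensors violate the additivity of subrank. The same observation now gives explicit examples.

\begin{corollary}\label{additivity}
The tensors $T_n$ and $I_n-T_n$ both have border subrank at most $n^{1-\delta}$, and their direct sum has subrank at least $n$.
\end{corollary}

\subsection{Linear spaces on hypersurfaces}
The slice rank of a form $f$ in $n$ variables is the smallest $r$ such that $f$ lies in an ideal generated by $r$ linear forms. For cubics, this is also known as the strength, or Schmidt rank. The standard lower bound comes from the singular locus, and never exceeds $\lceil n/2\rceil$. We refer to \cite{GGIL} for refinements and for the connection with algebraic branching programs. Our tensors give explicit forms of asymptotically maximal slice rank.

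\begin{theorem}\label{hypersurface}
The form $f_n(x)=T_n(x,\dots,x)$ defines a smooth hypersurface of degree $d$, and every linear subspace of $\C^n$ on which $f_n$ vanishes has dimension at most $n^{1-\delta}$. In particular, $f_n$ has slice rank at least $n-n^{1-\delta}$.
\end{theorem}

\subsection{Applications to tensor rank}
Let $d=3$, and write $\brk(T)$ for the border rank. Explicit tensors of border rank $2n-O(1)$ were given in \cite{Landsberg,DM}. Landsberg and Micha\l ek reached $2.02n$ in \cite{LM}, and Lovitz recently reached $3n-o(n)$ in \cite{Lovitz}. The absence of zero blocks gives another route to this last bound, and shows that it holds on a ball of inverse polynomial radius. Here $\|T\|$ is the Euclidean norm.

\begin{proposition}\label{ball}
Let $d=3$. Every tensor $T$ with $\|T-T_n\|\leq n^{-3\delta}\|T_n\|$ satisfies $\brk(T)\geq 3n-n^{1-\delta}$.
\end{proposition}

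We do not improve the leading term in \cite{Lovitz}, and the problem of finding explicit tensors of superlinear rank remains open. Our constant $\delta$ is small, so we also do not reach the value $n^{1/(d-1)}$ of a general tensor in Theorems~\ref{main} and~\ref{gap}.

\subsection{Mixing tensors}
All the bounds above come from one analytic estimate. We use the standard Hermitian inner product $\langle S,T\rangle=\sum_a\overline{S(a)}T(a)$. For a square matrix $P$, let $\|P\|$ be its operator norm, and let $\tau(P)$ be its trace divided by its size. For a permutation $\pi\in\mathfrak S_d$, we set $(\pi T)(a_1,\dots,a_d)=T(a_{\pi(1)},\dots,a_{\pi(d)})$. Let $\mathbf 1_\pi$ be $1$ if $\pi$ is the identity, and $0$ otherwise.

\begin{definition}
A non-zero tensor $T\in(\C^n)^{\otimes d}$ is \emph{$\eta$-mixing} if
$$
\left|\frac{\langle T,(P_1\otimes\dots\otimes P_d)\,\pi T\rangle}{\|T\|^2}-\mathbf 1_\pi\,\tau(P_1)\cdots\tau(P_d)\right|\leq\eta
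$$
for all $\pi\in\mathfrak S_d$ and all $P_1,\dots,P_d\in\M_{n,n}$ of operator norm at most $1$.
\end{definition}

\begin{theorem}\label{mixing}
The tensors $T_n$ and $I_n-T_n$ are $\eta_n$-mixing, where $\eta_n=o(n^{-d\delta})$.
\end{theorem}

Estimates of this type for random tensors are central in the work of Bri\"et and Vidick on Bell inequalities (see \cite{BV}). To get an explicit tensor, we place one copy of a small tensor $G$ on the neighborhood of each vertex of a Ramanujan graph, in the manner of Tanner codes (see \cite{Tanner}). Since the resulting tensor is sparse, only the large entries of the $P_j$ matter. The Ramanujan property then shows that on the relevant pairs of neighborhoods, the $P_j$ behave like combinations of a few maps between the index sets. Hence it is enough that $G$ has no approximate symmetries of this combinatorial kind, and a non-malleable extractor provides such a $G$. The use of non-malleable extractors to rule out approximate symmetries is due to Goldreich and Wigderson, who applied them to graphs in \cite{GW}. We use the extractors of Li from \cite{Li}, and the graphs of Lubotzky, Phillips and Sarnak from \cite{LPS}.

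\section{Zero blocks and degenerations}

\subsection{Border rank and border subrank}
We first show that $z(T)$ bounds the border rank from below and the border subrank from above.

\begin{lemma}\label{brk-z}
If $z(T)<n$, then $\brk(T)>d(n-z(T)-1)$.
\end{lemma}

\begin{proof}
Let $s=z(T)+1$. Given a sum of at most $d(n-s)$ pure tensors, divide the terms into $d$ groups of size at most $n-s$. Let $U_j$ be the common kernel of the $j$-th factors of the terms in the $j$-th group. This is a zero block of size $s$. Since Grassmannians are complete, the tensors with a zero block of size $s$ form a closed set. This set contains all tensors of border rank at most $d(n-s)$, and it does not contain $T$.
\end{proof}

By Example~\ref{unit}, we have $\sub(T)\leq 2z(T)+1$. For the border subrank, one has to allow maps $L_j$ that become unbounded. We handle them with the singular value decomposition, much as the Cartan decomposition is used in \cite{BCDR}.

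\begin{proposition}\label{bsub-z}
For every $T\in(\C^n)^{\otimes d}$, we have $\bsub(T)<2(d+1)(z(T)+1)$.
\end{proposition}

\begin{proof}
Let $t=z(T)+1$, and suppose that $T\circ(L_1^\nu,\dots,L_d^\nu)\to I_s$ as $\nu\to\infty$, where $s\geq 2(d+1)t$. The slices of $I_s$ in each direction are linearly independent, so we may assume that all $L_j^\nu$ are injective. Write
$$
L_j^\nu v_{j,i}^\nu=\sigma_{j,i}^\nu u_{j,i}^\nu,\qquad\sigma_{j,1}^\nu\geq\dots\geq\sigma_{j,s}^\nu>0,
$$
where $v_{j,1}^\nu,\dots,v_{j,s}^\nu$ is an orthonormal basis of $\C^s$, and $u_{j,1}^\nu,\dots,u_{j,s}^\nu\in\C^n$ are orthonormal. Multiplying the $L_j^\nu$ by positive scalars with product $1$, we arrange that $\sigma_{j,t}^\nu=1$ for $j\geq2$. After passing to a subsequence, the vectors converge to orthonormal systems $v_{j,i}$ and $u_{j,i}$. For all indices $i_1,\dots,i_d$, we have
\begin{equation}\label{limit}
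\sigma_{1,i_1}^\nu\cdots\sigma_{d,i_d}^\nu\,T(u_{1,i_1}^\nu,\dots,u_{d,i_d}^\nu)\longrightarrow I_s(v_{1,i_1},\dots,v_{d,i_d}).
\end{equation}

Since $t>z(T)$, there are $i_1,\dots,i_d\leq t$ with $T(u_{1,i_1},\dots,u_{d,i_d})\neq0$. For these indices, the product of singular values in \eqref{limit} is bounded above. Hence $\sigma_{1,t}^\nu=\prod_j\sigma_{j,t}^\nu$ is bounded above.

Let $e=s-(d-1)t$ and fix $j$. Consider the subspace $\spa(v_{j,i}\mid i\geq e)$, and the subspaces $\spa(v_{l,i}\mid i\geq t)$ for $l\neq j$. Their codimensions add up to less than $s=\srk(I_s)$. So the right hand side of \eqref{limit} is non-zero for some indices with $i_j\geq e$ and $i_l\geq t$ for $l\neq j$. As $T$ is bounded on unit vectors, $\sigma_{j,e}^\nu\prod_{l\neq j}\sigma_{l,t}^\nu$ is bounded away from $0$. Thus $\sigma_{j,e}^\nu$ is bounded away from $0$.

Passing to a further subsequence, $\sigma_{j,i}^\nu$ has a finite non-zero limit whenever $t\leq i\leq e$. By \eqref{limit}, the restriction of $T$ to the subspaces $\spa(u_{j,t},\dots,u_{j,e})$ is isomorphic to the restriction of $I_s$ to the subspaces $\spa(v_{j,t},\dots,v_{j,e})$. The latter have codimension $dt-1$ in $\C^s$. Intersecting them with the zero block of Example~\ref{unit}, we get
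$$
z(T)\geq\lfloor s/2\rfloor-dt+1>t,
$$
which is a contradiction.
\end{proof}

\subsection{Zero blocks of mixing tensors}

\begin{lemma}\label{mix-z}
Let $T\in(\C^n)^{\otimes d}$ be $\eta$-mixing.
\begin{enumerate}
\item If $\|T'-T\|\leq\epsilon\|T\|$, then $z(T')\leq(\eta+\epsilon^2)^{1/d}n$.
\item If the form $T(x,\dots,x)$ vanishes on a subspace $U$, then $\dim U\leq(d!\,\eta)^{1/d}n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given subspaces $U_1,\dots,U_d$, let $P_j$ be the orthogonal projection onto the complex conjugate of $U_j$, and let $P=P_1\otimes\dots\otimes P_d$. A tensor vanishes on $U_1\times\dots\times U_d$ exactly when it is killed by $P$. If $PT'=0$, then $\langle T,PT\rangle=\|P(T-T')\|^2\leq\epsilon^2\|T\|^2$. Hence $\prod_j(\dim U_j/n)\leq\eta+\epsilon^2$, and this proves (1).

For (2), take $U_j=U$ for all $j$. By polarization, $\sum_\pi\pi T$ vanishes on $U^d$. Therefore $\sum_\pi\langle T,P\pi T\rangle=0$, which gives $(\dim U/n)^d\leq d!\,\eta$.
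\end{proof}

\section{Non-malleable extractors}

\subsection{A bilinear estimate}
A random variable has \emph{min-entropy} at least $h$ if it takes each value with probability at most $2^{-h}$. Two-source non-malleable extractors were defined by Cheraghchi and Guruswami in \cite{CG}. We need the explicit construction with exponentially small error due to Li.

\begin{theorem}[\cite{Li}]\label{extractor}
There is a constant $0<\gamma<1$ and, for all sufficiently large $\ell$, a function
$$
E:\{0,1\}^\ell\times\{0,1\}^\ell\longrightarrow\{0,1\}^{\lceil\gamma\ell\rceil},
$$
computable in time polynomial in $\ell$, with the following property. Let $X,Y$ be independent random variables in $\{0,1\}^\ell$ of min-entropy at least $(1-\gamma)\ell$. Let $f,g:\{0,1\}^\ell\to\{0,1\}^\ell$ be functions, at least one of which has no fixed point. Then
$$
\big(E(X,Y),\,E(f(X),g(Y))\big)\qquad\text{and}\qquad\big(W,\,E(f(X),g(Y))\big)
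$$
have total variation distance at most $2^{-\gamma\ell}$, where $W$ is uniform and independent of $X,Y$.
\end{theorem}

Let $k$ be a large integer, let $\ell=\lceil\log_2k\rceil$, and identify $[k]=\{1,\dots,k\}$ with a subset of $\{0,1\}^\ell$. We keep only the first $d$ output bits, and write $E=(E_1,\dots,E_d)\in\F_2^d$. For $M\in\M_{k,k}$, we set
$$
\|M\|_1=\sum_{i,i'}|M(i,i')|,\qquad w(M)=\Big(\frac1k\sum_i\Big(\sum_{i'}|M(i,i')|\Big)^2\Big)^{1/2}.
$$
Note that $\|M\|_1\leq k\,w(M)$. For $\alpha,\beta\in\F_2^d$ and $M,M'\in\M_{k,k}$, define
$$
B_{\alpha,\beta}(M,M')=\sum_{i,i',j,j'}M(i,i')\,M'(j,j')\,(-1)^{\alpha\cdot E(i,j)+\beta\cdot E(i',j')}.
$$

\begin{lemma}\label{bilinear}
Let $\alpha\neq0$. Suppose that one of $M,M'$ has zero diagonal, or that $\alpha\neq\beta$. Then
$$
|B_{\alpha,\beta}(M,M')|=O\big(k^{2-\gamma/3}\,w(M)\,w(M')\big).
$$
\end{lemma}

\begin{proof}
First suppose that one of the matrices has zero diagonal. By scaling, and by splitting real and imaginary parts into positive and negative parts, we may assume that $M$ and $M'$ have non-negative entries and $w(M),w(M')\leq1$. In particular, $\|M\|_1,\|M'\|_1\leq k$.

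Let $K=k^{\gamma/3}$ and let $r_i$ be the row sums of $M$. Since $\sum_ir_i^2\leq k$, the rows with $r_i>K$ have total sum at most $k/K$. Replacing these rows by zero changes $B_{\alpha,\beta}$ by at most $k^2/K$, and we do the same for $M'$. If one of $\|M\|_1,\|M'\|_1$ is now less than $k/K$, then $|B_{\alpha,\beta}|\leq k^2/K$ and we are done.

Otherwise, let $X$ take the value $i$ with probability $r_i/\|M\|_1\leq K^2/k$. For large $k$, it has min-entropy at least $(1-\gamma)\ell$. Choose a random function $f$, independent of $X$, by setting $f(i)=i'$ with probability $M(i,i')/r_i$ for each $i$ with $r_i>0$. On the remaining strings, define $f$ in any way that creates no fixed point. Define $Y$ and $g$ from $M'$ in the same manner, independently of $X$ and $f$. Then
$$
B_{\alpha,\beta}(M,M')=\|M\|_1\|M'\|_1\;\mathbb E_{f,g}\,\mathbb E_{X,Y}(-1)^{\alpha\cdot E(X,Y)+\beta\cdot E(f(X),g(Y))}.
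$$
Because of the zero diagonal, one of $f,g$ never has a fixed point. As $\alpha\neq0$, the inner expectation becomes $0$ when $E(X,Y)$ is replaced by an independent uniform variable. By Theorem~\ref{extractor}, it has absolute value at most $2\cdot2^{-\gamma\ell}\leq 2k^{-\gamma}$. This proves the first case.

Now suppose $\alpha\neq\beta$. By the first case, we may assume that $M$ and $M'$ are both diagonal. Let $\widetilde M$ be obtained from $M$ by a cyclic shift of the columns. Then $\widetilde M$ has zero diagonal, $w(\widetilde M)=w(M)$, and $B_{\alpha,\beta}(M,M')=B_{\alpha+\beta,0}(\widetilde M,M')$. So the first case applies again.
\end{proof}

\subsection{The small tensor}
Define $G\in(\C^k)^{\otimes d}$ by
$$
G(i_1,\dots,i_d)=\prod_{j=2}^d(-1)^{E_j(i_1,i_j)}.
$$

\begin{proposition}\label{gadget}
For $\pi\in\mathfrak S_d$ and $M_1,\dots,M_d\in\M_{k,k}$, let
$$
D=k^{-d}\langle G,(M_1\otimes\dots\otimes M_d)\,\pi G\rangle-\mathbf 1_\pi\,\tau(M_1)\cdots\tau(M_d).
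$$
Then we have:
\begin{enumerate}
\item $|D|\leq2\prod_j(\|M_j\|_1/k)$;
\item $|D|=O\big(k^{-\gamma/3}\prod_jw(M_j)\big)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The inner product is equal to
\begin{equation}\label{expand}
\sum_{i,i'\in[k]^d}\ \prod_{l=1}^dM_l(i_l,i'_l)\prod_{l=2}^d(-1)^{E_l(i_1,i_l)+E_l(i'_{\pi(1)},i'_{\pi(l)})},
\end{equation}
and (1) follows from the triangle inequality.

For (2), we will choose an index $j\geq2$ and fix the pairs $(i_l,i'_l)$ for all $l\notin\{1,j\}$. A sign that depends on only one of the two remaining pairs can be absorbed into $M_1$ or $M_j$, without changing the absolute values of the entries. In each of the cases below, the sum over the two remaining pairs then has the form $B_{\alpha,\beta}$ and satisfies the hypothesis of Lemma~\ref{bilinear}. Summing over the fixed pairs multiplies the bound in that lemma by $\prod_{l\notin\{1,j\}}\|M_l\|_1\leq k^{d-2}\prod_{l\notin\{1,j\}}w(M_l)$, which gives (2). Let $e_1,\dots,e_d$ be the standard basis of $\F_2^d$.

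If $\pi(1)\neq1$, choose $j\notin\{1,\pi(1)\}$. This is possible since $d\geq3$. The index $i'_{\pi(1)}$ is fixed, so we get $\alpha=e_j$ and $\beta=0$.

If $\pi(1)=1$ and $\pi$ is not the identity, choose $j$ with $l=\pi^{-1}(j)\neq j$. We get $\alpha=e_j$ and $\beta=e_l$.

If $\pi$ is the identity, write each $M_l$ as a diagonal matrix plus a matrix with zero diagonal, and expand \eqref{expand} into $2^d$ terms. The term in which all matrices are diagonal is $k^d\prod_l\tau(M_l)$, because $G$ has entries $\pm1$. In each of the other terms, we can choose $j$ so that the first or the $j$-th matrix has zero diagonal. Here we get $\alpha=\beta=e_j$.
\end{proof}

\section{Ramanujan graphs}

\subsection{The graphs}
We use the following result of Lubotzky, Phillips and Sarnak.

\begin{theorem}[\cite{LPS}]\label{LPS}
Let $p,q\equiv1\pmod4$ be primes such that $q>p^2$ and $p$ is a square modulo $q$. One can compute in time polynomial in $q$ a symmetric set of $p+1$ elements of $\PSL_2(\F_q)$, whose Cayley graph has girth at least $2\log_pq$, and whose adjacency operator has norm at most $2\sqrt p$ on the orthogonal complement of the constant functions.
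\end{theorem}

\begin{lemma}\label{primes}
Let $n$ be sufficiently large, and let $y=n^{1/(2d+5)}$. Then there are primes $p,q$ as in Theorem~\ref{LPS} with $y/2\leq p\leq y$ and $n\leq q\leq 2n$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the set of primes $p\equiv1\pmod4$ in $[y/2,y]$, so that $|\mathcal P|=\Omega(y/\log y)$. Consider the sum of Legendre symbols $\chi(a)=\sum_{p\in\mathcal P}\big(\frac ap\big)$. The product of two distinct symbols is a non-trivial character of modulus at most $y^2$. Hence
$$
\sum_{a=1}^{2n}\chi(a)^2\leq2n|\mathcal P|+|\mathcal P|^2y^2,
$$
and at most $2n/|\mathcal P|+y^2=o(n/\log n)$ of these $a$ have $\chi(a)=-|\mathcal P|$. There are $\Omega(n/\log n)$ primes $q\equiv1\pmod4$ in $[n,2n]$, so one of them is a square modulo some $p\in\mathcal P$. By quadratic reciprocity, $p$ is a square modulo $q$.
\end{proof}

Given $n$, we find such $p$ and $q$ by exhaustive search. Let $k=p+1$, and let $g_1,\dots,g_k$ be the elements from Theorem~\ref{LPS}. They act on the projective line $X=\mathbb P^1(\F_q)$, which has $N=q+1$ points. For large $n$, we have
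\begin{equation}\label{sizes}
k^{2d+4}\leq n\leq N\leq3n.
\end{equation}

Let $Y$ be a transitive $\PSL_2(\F_q)$-set, and define $(Af)(y)=\sum_if(g_iy)$ for $f:Y\to\C$. Since $\C^Y$ embeds in the regular representation, we have $\|Af\|^2\leq4k\|f\|^2$ when $f$ has sum zero. For general $f$, it follows that $\|Af\|^2\leq4k\|f\|^2+k^2|\sum_yf(y)|^2/|Y|$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{small-support}
\|Af\|^2\leq5k\|f\|^2\qquad\text{if $f$ is supported on at most $|Y|/k$ points.}
\end{equation}
We will apply this to $Y=X$, and to the set of ordered pairs of distinct points of $X$.

For $x,y\in X$, let $c(x,y)$ be the number of pairs $(i,i')$ with $g_ix=g_{i'}y$. Note that $\sum_yc(x,y)=k^2$. We call $x$ \emph{regular} if $c(x,x)=k$ and $c(x,y)\leq1$ for all $y\neq x$. In that case, the points $g_1x,\dots,g_kx$ are distinct.

\begin{lemma}\label{regular}
At most $k^4$ points are not regular. For every $\Omega\subseteq X$, we have
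$$
\sum_{x\in\Omega}\sum_{y\in X}c(x,y)^d\leq|\Omega|(k^d+k^2)+N.
$$
\end{lemma}

\begin{proof}
The girth is larger than $4$, so the identity and the elements $g_{i'}^{-1}g_i$ with $i\neq i'$ are pairwise distinct. A point $x$ is regular if these elements send it to distinct points. There are at most $k^2$ of them, and two distinct elements of $\PSL_2(\F_q)$ agree on at most two points. This proves the first claim. The inner sum is at most $k^d+k^2$ for regular $x$, and at most $k^{2d}$ for every $x$. So the second claim follows from \eqref{sizes}.
\end{proof}

\subsection{Local blocks of sparse matrices}
For $x\in X$, let $V_x:\C^k\to\C^X$ be the linear map sending $e_i$ to $e_{g_ix}$. For a matrix $Q$ with rows and columns indexed by $X$, we define its \emph{local blocks} $Q^{x,y}=V_x^*QV_y\in\M_{k,k}$. In other words,
$$
Q^{x,y}(i,i')=Q(g_ix,g_{i'}y).
$$
We call $Q$ \emph{sparse} if each of its rows and columns has Euclidean length at most $1$, and has at most $k^{2d+2}$ non-zero entries.

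\begin{lemma}\label{local}
For a sparse matrix $Q$, we have:
\begin{enumerate}
\item $\sum_{x,y}(\|Q^{x,y}\|_1/k)^2\leq25N$;
\item there is a function $h:X\to[0,\infty)$ with $\sum_yh(y)\leq5N$, such that $w(Q^{x,y})^2\leq h(y)$ for all regular $x$ and all $y$;
\item $\sum_{x\neq y}|\tau(Q^{x,y})|^2\leq5N/k$;
\item $\sum_x|\tau(Q^{x,x})-\tau(Q)|^2\leq4N/k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho(a,y)=\sum_{i'}|Q(a,g_{i'}y)|$. Applying \eqref{small-support} to the absolute values in each row of $Q$, we get $\sum_{a,y}\rho(a,y)^2\leq5kN$. For fixed $y$, the function $a\mapsto\rho(a,y)$ is supported on at most $k^{2d+3}\leq N/k$ points. As $\|Q^{x,y}\|_1=\sum_i\rho(g_ix,y)$, a second application of \eqref{small-support} gives (1).

For (2), take $h(y)=\frac1k\sum_a\rho(a,y)^2$, and observe that $w(Q^{x,y})^2=\frac1k\sum_i\rho(g_ix,y)^2$.

Finally, we have $\tau(Q^{x,y})=\frac1k\sum_iQ(g_ix,g_iy)$. As a function on pairs of distinct points, $Q$ has squared norm at most $N$, and is supported on at most $Nk^{2d+2}\leq N(N-1)/k$ pairs. So (3) follows from \eqref{small-support}. For (4), apply $A$ to the function $a\mapsto Q(a,a)-\tau(Q)$ on $X$, which has sum zero and squared norm at most $N$.
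\end{proof}

\begin{remark}
Part (1) is where the Ramanujan bound is essential. The saving $k^{-\gamma/3}$ in Proposition~\ref{gadget} is a small power of $k$, and it has to survive a summation over all pairs $(x,y)$.
\end{remark}

\section{Construction of mixing tensors}\label{sec:construction}

\subsection{The main estimate}
For $\Omega\subseteq X$, we define
$$
F_\Omega=\sum_{x\in\Omega}V_x^{\otimes d}G=\sum_{x\in\Omega}\ \sum_{i\in[k]^d}G(i)\,e_{g_{i_1}x}\otimes\dots\otimes e_{g_{i_d}x},
$$
and we write $F=F_X$. Since $|\langle V_x^{\otimes d}G,V_y^{\otimes d}G\rangle|\leq c(x,y)^d$, Lemma~\ref{regular} gives
\begin{equation}\label{norm}
\|F_\Omega\|^2\leq2|\Omega|k^d+N.
\end{equation}
For any matrices $R_1,\dots,R_d$ indexed by $X$, we have
\begin{equation}\label{blocks}
\langle F_\Omega,(R_1\otimes\dots\otimes R_d)\,\pi F_\Omega\rangle=\sum_{x,y\in\Omega}\langle G,(R_1^{x,y}\otimes\dots\otimes R_d^{x,y})\,\pi G\rangle.
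\end{equation}

\begin{proposition}\label{estimate}
For all $\pi\in\mathfrak S_d$ and all $P_1,\dots,P_d$ of operator norm at most $1$, we have
$$
\frac{\langle F,(P_1\otimes\dots\otimes P_d)\,\pi F\rangle}{Nk^d}=\mathbf 1_\pi\,\tau(P_1)\cdots\tau(P_d)+O\big(k^{-\gamma/(6d)}\big).
$$
\end{proposition}

\begin{proof}
Let $\theta=k^{-d-1}$ and $H=k^{\gamma/(3d)}$. The error that we are allowed is $O(H^{-1/2})$, and $H\leq k$. Let $Q_j$ be obtained from $P_j$ by replacing all entries of absolute value at most $\theta$ by $0$. The rows and columns of $P_j$ have length at most $1$, so $Q_j$ is sparse. Let $h_j$ be the function attached to $Q_j$ by Lemma~\ref{local}(2).

\smallskip
\emph{Step 1: removing a few points.}
Let $\Omega$ be the set of regular points $y$ such that $h_j(y)\leq H$ for all $j$. Then
$$
|X\setminus\Omega|\leq k^4+5dN/H=O(N/H).
$$
By \eqref{norm}, we have $\|F\|^2=O(Nk^d)$ and $\|F-F_\Omega\|^2=O(Nk^d/H)$. The operator $(P_1\otimes\dots\otimes P_d)\pi$ has norm at most $1$. So replacing $F$ by $F_\Omega$ on both sides changes the inner product by $O(Nk^dH^{-1/2})$.

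\smallskip
\emph{Step 2: removing the small entries.}
Write $P_1\otimes\dots\otimes P_d-Q_1\otimes\dots\otimes Q_d$ as a telescoping sum of $d$ products $R_1\otimes\dots\otimes R_d$. In each of them, all factors have rows of length at most $1$, and one factor has entries of absolute value at most $\theta$. For every factor $R$, we have $\|R^{x,y}\|_1\leq k^2$ and
$$
\sum_{x,y}\|R^{x,y}\|_1^2\leq k^2\sum_{i,i'}\sum_{x,y}|R(g_ix,g_{i'}y)|^2\leq k^4N.
$$
For the factor with small entries, we have $\|R^{x,y}\|_1\leq\theta k^2$. Since $d\geq3$, we can apply the Cauchy--Schwarz inequality to two of the other factors. So \eqref{blocks} has absolute value at most
$$
\sum_{x,y}\prod_j\|R_j^{x,y}\|_1\leq\theta k^2\cdot k^{2(d-3)}\cdot k^4N=Nk^{d-1}.
$$
Thus we may replace the $P_j$ by the $Q_j$. Using \eqref{blocks} again, the left hand side of the proposition is equal to
\begin{equation}\label{reduced}
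\frac1N\sum_{x,y\in\Omega}D(x,y)+\frac{\mathbf 1_\pi}N\sum_{x,y\in\Omega}\prod_j\tau(Q_j^{x,y})+O(H^{-1/2}),
\end{equation}
where $D(x,y)$ is the quantity in Proposition~\ref{gadget} for the matrices $M_j=Q_j^{x,y}$.

\smallskip
\emph{Step 3: the first sum.}
For $x,y\in\Omega$, we have $w(Q_j^{x,y})\leq H^{1/2}$. By Proposition~\ref{gadget}(2),
$$
|D(x,y)|=O(k^{-\gamma/3}H^{d/2})=O(k^{-\gamma/6}).
$$
On the other hand, Proposition~\ref{gadget}(1), H\"older's inequality and Lemma~\ref{local}(1) give
$$
\sum_{x,y}|D(x,y)|^{2/d}\leq2\prod_j\Big(\sum_{x,y}(\|Q_j^{x,y}\|_1/k)^2\Big)^{1/d}\leq50N.
$$
We combine the two bounds, using $|D|=|D|^{1-2/d}|D|^{2/d}$ and $1-2/d\geq1/d$. This shows that the first term in \eqref{reduced} is $O(k^{-\gamma/(6d)})$.

\smallskip
\emph{Step 4: the second sum.}
All the numbers $\tau(Q_j^{x,y})$ have absolute value at most $1$. By Lemma~\ref{local}(3) and the Cauchy--Schwarz inequality, the terms with $x\neq y$ contribute at most $5N/k$ to the sum. For $x=y$, we use $|\tau(Q_j)-\tau(P_j)|\leq\theta$ and Lemma~\ref{local}(4) to get
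$$
\sum_x\Big|\prod_j\tau(Q_j^{x,x})-\prod_j\tau(P_j)\Big|\leq\sum_j\sum_x|\tau(Q_j^{x,x})-\tau(P_j)|\leq dN(2k^{-1/2}+\theta).
$$
As $|\Omega|=N-O(N/H)$, the second term in \eqref{reduced} is $\mathbf 1_\pi\prod_j\tau(P_j)+O(H^{-1/2})$.
\end{proof}

\subsection{The tensors $T_n$}
It remains to make the entries small and the dimension equal to $n$. For $a\in X^d$, let $\mu(a)$ be the number of pairs $(x,i)\in X\times[k]^d$ with $a=(g_{i_1}x,\dots,g_{i_d}x)$. Define
$$
S(a)=\begin{cases}F(a)&\text{if }\mu(a)=1,\\0&\text{otherwise.}\end{cases}
$$
The entries of $S$ lie in $\{0,1,-1\}$. Its diagonal entries vanish, since $\mu(b,\dots,b)\geq k$ for all $b\in X$. Identify $[n]$ with a subset of $X$, and let $S_n$ be the restriction of $S$ to $[n]^d$.

\begin{definition}
We set
$$
T_n=I_n+mS_n\qquad\text{and}\qquad\delta=\frac{\gamma}{24d^3}.
$$
\end{definition}

The entries of $T_n$ lie in $\{0,1,m,-m\}$, and every step of the construction takes time polynomial in $n$.

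\begin{proof}[Proof of Theorem~\ref{mixing}]
We have $\sum_a\mu(a)=Nk^d$. By Lemma~\ref{regular}, we also have $\sum_a\mu(a)^2=\sum_{x,y}c(x,y)^d\leq Nk^d+2Nk^2$. Since $|F(a)|\leq\mu(a)$, it follows that
$$
\|F-S\|^2\leq\sum_{\mu(a)\geq2}\mu(a)^2\leq2\sum_a\mu(a)(\mu(a)-1)\leq4Nk^2\leq4Nk^{d-1}.
$$
Hence Proposition~\ref{estimate} holds with $S$ in place of $F$.

Let $P_1,\dots,P_d\in\M_{n,n}$ have norm at most $1$, and extend them by zero to $N\times N$ matrices. This multiplies each normalized trace by $n/N\geq1/3$. With $\lambda=Nk^d(n/N)^d$, we get
$$
\langle S_n,(P_1\otimes\dots\otimes P_d)\,\pi S_n\rangle=\lambda\Big(\mathbf 1_\pi\prod_j\tau(P_j)+O\big(k^{-\gamma/(6d)}\big)\Big).
$$
As $\|I_n\|^2=n=O(\lambda k^{-d})$, the same estimate holds for $T_n$, with $m^2\lambda$ in place of $\lambda$. Taking $\pi$ and all $P_j$ to be the identity, we see that $\|S_n\|^2/\lambda$ and $\|T_n\|^2/(m^2\lambda)$ are both $1+O(k^{-\gamma/(6d)})$. So $T_n$ and $I_n-T_n=-mS_n$ are $\eta_n$-mixing with
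$$
\eta_n=O\big(k^{-\gamma/(6d)}\big)=O\big(n^{-\gamma/(6d(2d+5))}\big).
$$
Finally, $6d(2d+5)\leq22d^2$, and hence $\eta_n=o(n^{-d\delta})$.
\end{proof}

\section{Ranks of the tensors $T_n$}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{mixing} and Lemma~\ref{mix-z}(1), we have
\begin{equation}\label{final}
z(T_n)=o(n^{1-\delta})\qquad\text{and}\qquad z(I_n-T_n)=o(n^{1-\delta}).
\end{equation}
The first of these bounds implies the theorem.
\end{proof}

The tensor $T_n$ is dominated by $mS_n$ in the Euclidean norm, but it is congruent to $I_n$ modulo $m$. This congruence gives the lower bounds.

\begin{proof}[Proof of Theorem~\ref{gap}]
The bound on the border subrank follows from \eqref{final} and Proposition~\ref{bsub-z}.

The equations $T_n(u_1,\dots,u_{d-1},\cdot)=0$ are homogeneous and have integer coefficients, so they define a projective scheme over $\Z$. The dimension of its fibers is upper semicontinuous. Hence the solution set over $\C$ has dimension at most that of the solution set over $\overline{\F}_m$. Over $\overline{\F}_m$, the equations say that $u_1(a)\cdots u_{d-1}(a)=0$ for all $a\in[n]$, and they define a variety of codimension $n$. Thus $\grk(T_n)=n$.

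For $d=3$, the sum of the slices of $T_n$ in any direction is congruent to the identity matrix modulo $2$, and is therefore invertible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{additivity}]
The upper bounds follow from \eqref{final} and Proposition~\ref{bsub-z}. Restricting the direct sum along the diagonal maps $\C^n\to\C^n\oplus\C^n$ gives $T_n+(I_n-T_n)=I_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hypersurface}]
The bound on linear subspaces follows from Theorem~\ref{mixing} and Lemma~\ref{mix-z}(2). Modulo $m$, the form $f_n$ is $x_1^d+\dots+x_n^d$. Since $m\nmid d$, its partial derivatives have no common projective zero over $\overline{\F}_m$. By semicontinuity, they have none over $\C$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{ball}]
Lemma~\ref{mix-z}(1) with $\epsilon=n^{-3\delta}$ gives $z(T)=o(n^{1-\delta})$. Now apply Lemma~\ref{brk-z}.
\end{proof}

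\begin{remark}
The zero blocks of $T_n$ of a given size are the points of a variety defined over $\mathbb Q$. So Theorem~\ref{main} holds over every field of characteristic $0$, with the same tensors. Our proof relies on the Hermitian inner product, and we do not know an analogous construction over $\overline{\F}_2$.
\end{remark}

\end{document}
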